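# Kim's lemma for reliable types, and the separation of the comb and antichain tree properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson characterized theories without the comb tree property (CTP) by Kim's lemma for bi-invariant types. Not every type has a bi-invariant extension. We strengthen both directions of his theorem to cover reliably invariant types, which extend every type over an invariance base. We also show that the theorem does not pass to the antichain tree property (ATP). There is an NATP theory with CTP, in which Kim-forking differs from Kim-dividing over a model. There is also an ATP theory that satisfies Kim's lemma for strongly bi-invariant types over models.

## 1. Introduction

### Definitions

Let $T$ be a complete $L$-theory with monster model $\mathbb M$. Invariant types, heirs and coheirs are global types. Write $a\perp_A b$ if $\operatorname{tp}(a/Ab)$ extends to an $A$-invariant type; this relation is not symmetric. A set $A$ is an *invariance base* if every type over $A$ has an $A$-invariant extension.

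A formula $\varphi(x,y)$ *divides along* an $A$-invariant type $p(y)$ if $\{\varphi(x,b_i):i<\omega\}$ is inconsistent for a Morley sequence $b_i\models p|Ab_{<i}$. It *$k$-divides along* $p$ if this family is $k$-inconsistent. The formula $\varphi(x,b)$ *Kim-divides* over $A$ if $\varphi$ divides along some $A$-invariant extension of $\operatorname{tp}(b/A)$. It *Kim-forks* if it implies a finite disjunction of Kim-dividing formulas.

The following notions are from [H1]. An $A$-invariant type $p$ is *bi-invariant* if $b\models p|Ac$ implies $c\perp_A b$. Heir-coheirs over models are bi-invariant. The type is *strongly bi-invariant* if every $p^{\otimes n}$ is bi-invariant. It is *reliably invariant* if it belongs to a class $\mathcal R$ of $A$-invariant types such that:

- **(R1)** $\mathcal R$ is closed under restriction to subtuples of variables.
- **(R2)** If $p(x)\in\mathcal R$ and $s(x,y)\in S(A)$ extends $p|A$, then $p\cup s$ extends to a member of $\mathcal R$.
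- **(R3)** If $p\in\mathcal R$ and $a_0,\dots,a_{n-1}\models p|A$ satisfy $a_i\perp_A a_{<i}$, then $\operatorname{tp}(a_0\dots a_{n-1}/A)\cup\bigcup_i p(x_i)$ extends to a member of $\mathcal R$.

If $\mathcal R$ can be chosen to consist of coheirs, $p$ is a *reliable coheir*.

*Combs* in $2^{<\omega}$ are the finite right-combs of [H1]. The empty set and singletons are combs. If every element of a comb $X$ extends $\sigma1$ and $\tau$ extends $\sigma0$, then $X\cup\{\tau\}$ is a comb.

A formula $\varphi(x,y)$ has *$k$-CTP* if there is $(b_\sigma)_{\sigma\in2^{<\omega}}$ such that the formulas $\varphi(x,b_\sigma)$ are consistent on combs and $k$-inconsistent on chains. It has *CTP* if it has $k$-CTP for some $k$. It has *ATP* if there is a tree that is consistent on antichains and $2$-inconsistent on chains. CTP is due to Mutchnik [M], and ATP to Ahn and Kim [AK].

### Previous results

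The main theorem of [H1], Theorem 1.8, says that $T$ is NCTP if and only if every Kim-dividing formula divides along every bi-invariant extension of the type of its parameter. It suffices to test heir-coheirs over models. Such extensions need not exist, even over models.

Reliably invariant extensions always exist over invariance bases [H1, Cor. 2.15]. In an NCTP theory they witness dividing along those invariant types that have a further left extension property, the *extendibly invariant* types [H1, Prop. 2.6]. Over models, this restriction is removed by [KL, Thm. 3.10]. The converse was left open in [H1, Question 2.8]. The sequel [H2] reports that no technique was known for producing a failure of Kim's lemma at a reliable type.

The known inclusions between the neighbouring classes of theories are
$$\mathrm{NBTP}\subseteq\mathrm{NCTP}\subseteq\mathrm{NATP}\subseteq\mathrm{NGP}.\tag{1}$$
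Here BTP is the bizarre tree property of Kruckman and Ramsey [KR], and NGP means having no infinite $k$-grid in the sense of [H2]. No separation between these classes was known in [H2], and I know of none since. ATP is always witnessed in one free variable [AKL, Thm. 3.17]. For CTP this is [H1, Question 1.11], and J. Kim [K] recently proved a weaker substitute.

### New results

**Theorem A.** *For a formula $\varphi(x,y)$ the following are equivalent.*

1. *$\varphi$ does not have CTP.*
2. *Whenever $\varphi(x,b)$ Kim-divides over a set $A$, it divides along every extension of $\operatorname{tp}(b/A)$ that is bi-invariant **or** reliably invariant over $A$.*
3. *Whenever $M$ is a model of size $|T|$ and $\varphi$ divides along an $M$-coheir $q$, it divides along every extension of $q|M$ that is **both** an heir **and** a reliable coheir over $M$.*

This strengthens both directions of [H1, Thm. 1.8] and proves the converse asked for in Question 2.8. Thus NCTP is characterized by a Kim's lemma that applies to every type over every invariance base. Section 3.3 gives two corollaries. One of them removes the measurable cardinal from Hanson's local character theorem.

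**Theorem B.** *There is an $\aleph_0$-categorical theory $T_1$ with $2$-CTP in which no formula $\varphi(x,y)$ with $|x|=1$ has CTP. In particular $T_1$ is NATP. Over some model of $T_1$, some formula Kim-forks but does not Kim-divide.*

This answers [H1, Question 1.11] negatively. It also shows that in NATP a type over a model need not have an invariant extension witnessing all Kim-dividing, which Kim and Lee sought in [KL]. (The introduction of [H1] attributes "Kim-forking equals Kim-dividing in NATP" to [KL]. The result in [KL] assumes NCTP.)

**Theorem C.** *There is an $\aleph_0$-categorical theory $T_2$ with ATP in which every formula $\varphi(x,b)$ that Kim-divides over a model $M$ divides along every strongly $M$-bi-invariant extension of $\operatorname{tp}(b/M)$.*

This answers [H1, Question 1.6] negatively. A failure of generic stationary local character produces a failure of this Kim's lemma over a model [H1, Prop. 3.10], and so does an infinite $k$-grid [H2]. Hence $T_2$ has generic stationary local character, answering [H1, Question 3.12] negatively, and $T_2$ is NGP.

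Section 7 gives an NCTP theory with BTP. Therefore **all three inclusions in (1) are strict**. We do not decide whether CTP implies $2$-CTP, or whether NCTP implies the New Kim's Lemma of [KR].

## 2. Minimal flows

We recast Hanson's construction of reliable types [H1, §2.3]. Part (ii) of the lemma below extends his Lemma 2.13 to tuples of different types.

Let $A$ be an invariance base. Let $N\supseteq A$ be a small model that is $(|A|+|T|)^+$-saturated and strongly $(|A|+|T|)^+$-homogeneous. Let $\Omega$ be the compact space of $A$-invariant extensions of $\operatorname{tp}(N/A)$, in variables $(x_n)_{n\in N}$. The group $\operatorname{Aut}(N/A)$ acts on $\Omega$ by permuting variables, leaving parameters unchanged. A *flow* is a nonempty closed invariant subset of $\Omega$. Every flow contains a minimal one.

Fix a minimal flow $\Xi$. For $\mathbf p\in\Omega$ and a finite tuple $a$ from $N$, let $\mathbf p_a$ be the restriction of $\mathbf p$ to $x_a$. The closed set $\Xi_a=\{\mathbf p_a:\mathbf p\in\Xi\}$ depends only on $\operatorname{tp}(a/A)$, so it is defined for every finite tuple in $\mathbb M$. For infinite $a$, let $\Xi_a$ consist of the types whose restriction to each finite subtuple $a'$ lies in $\Xi_{a'}$.

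**Lemma 2.1.**

*(i) The restriction map $\Xi_{ab}\to\Xi_a$ is onto.*

*(ii) If $b\perp_A a$, the restriction map $\Xi_{ab}\to\Xi_a\times\Xi_b$ is onto.*

*Hence every member of every $\Xi_a$ is reliably invariant. It is a reliable coheir if $\Xi$ consists of coheirs.*

*Proof.* By compactness we may assume that $a,b$ are finite and in $N$. Then (i) is immediate.

For (ii), let the formula $\psi$ belong to a member of $\Xi_a$, and $\theta$ to a member of $\Xi_b$. It suffices to find a point of $\Xi$ containing $\psi(x_a)\wedge\theta(x_b)$. By minimality, finitely many translates of any nonempty open subset of $\Xi$ cover $\Xi$. So there are $a^1,\dots,a^m\equiv_A a$ and $b^1,\dots,b^n\equiv_A b$ in $N$ such that each point of $\Xi$ contains some $\psi(x_{a^i})$ and some $\theta(x_{b^j})$.

Let $s$ be an $A$-invariant extension of $\operatorname{tp}(b/Aa)$. For each $j$ choose $(a^1_j,\dots,a^m_j)\equiv_A(a^1,\dots,a^m)$ in $N$ with $b^j\models s|Aa^1_j\dots a^m_j$. Any point of $\Xi$ contains $\theta(x_{b^j})$ for some $j$, and then $\psi(x_{a^i_j})$ for some $i$. Since $a^i_jb^j\equiv_A ab$, a translate of this point is as required.

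The class $\bigcup_a\Xi_a$ satisfies (R1) by definition, (R2) by (i), and (R3) by (ii) and induction. ∎

## 3. Proof of Theorem A

The implication (2)⇒(3) is trivial.

### 3.1. Proof of (1)⇒(2)

Let $p,q$ be $A$-invariant extensions of $\operatorname{tp}(b/A)$. A *$(p,q)$-tree* of height $0$ is a realization of $\operatorname{tp}(b/A)$. One of height $n+1$ consists of:

- a right subtree $B$, which is a $(p,q)$-tree of height $n$;
- a left subtree $B'\equiv_A B$, each entry of which realizes $p|AB$;
- a root $c\models q|ABB'$.

Suitably ordered, its chains are Morley sequences of $q$ and its combs are Morley sequences of $p$. Suppose such trees exist in all heights. By compactness, a formula that divides along $q$ but not along $p$ then has CTP. We construct the trees in three cases. Cases (a) and (b) follow [H1, Props. 1.7 and 2.6].

**(a) $p$ is bi-invariant.** Given a tree $B'$, take $d\models p|AB'$ and an $A$-invariant $s\supseteq\operatorname{tp}(B'/Ad)$. Let $B\models s|AB'$. Every entry $e$ of $B'$ satisfies $Be\equiv_A B'd$, so it realizes $p|AB$. Now add a root.

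**(b) $p$ is reliably invariant, witnessed by $\mathcal R$, and $q\in\Xi_b$ for a minimal flow $\Xi$.** Along with $B$, maintain a tuple $E\supseteq B$ and a type $\mathbf p\in\mathcal R$ that extends $\operatorname{tp}(E/A)$ and restricts to $p$ at each entry of $B$. By Lemma 2.1(i), some $\mathbf q\in\Xi_E$ restricts to $q$ at the root of $B$. Take $E'\models\mathbf p|AE$ and $E''\models\mathbf q|AEE'$. Let $B'$ be the copy of $B$ in $E'$, and $c$ the copy of its root in $E''$. Applying (R3) to $E,E',E''$ continues the induction.

**(c) $p\in\Xi_b$ for a minimal flow $\Xi$, and $q$ is arbitrary.** Maintain $\mathbf p\in\Xi_B$ restricting to $p$ at each entry. Take $B'\models\mathbf p|AB$ and $c\models q|ABB'$. Two applications of Lemma 2.1(ii) give a member of $\Xi_{BB'c}$ restricting to $p$ at each entry.

Now suppose that $\varphi$ does not have CTP and divides along $q$. If $p$ is bi-invariant, use (a). If $p$ is reliably invariant, then $A$ is an invariance base by (R1) and (R2). Choose a minimal flow $\Xi$ and $w\in\Xi_b$. By (c), $\varphi$ divides along $w$. By (b), it then divides along $p$. ∎

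### 3.2. Proof of (3)⇒(1)

Suppose $\varphi$ has $k$-CTP. We build a model and a type over it generically. Step H and the density argument come from [H1, Prop. 1.5]. The new ingredient is Step S, which lets us control a whole flow of coheirs.

**Conditions.** Consider triples $(C,\mathcal D,\pi)$, where $C$ is a sequence of $y$-tuples, $\mathcal D$ is a set of formulas in $x$, and $\pi(y)$ is a partial type. All three are small and may use parameters from $\mathbb M$. A *witness* for the triple is a tree $(b_\sigma)_{\sigma\in2^{<\omega}}$ of realizations of $\pi$ such that:

- for each chain $Z$, the instances of $\varphi$ at the terms of $C$ and at $(b_\sigma)_{\sigma\in Z}$ together form a $k$-inconsistent family;
- for each $\delta\in\mathcal D$ and each comb $X$, the formula $\delta(x)\wedge\bigwedge_{\sigma\in X}\varphi(x,b_\sigma)$ is consistent.

A *condition* is a triple with a witness. By assumption, $(\varnothing,\{x=x\},\varnothing)$ is a condition. Being a witness is expressed by a partial type, so the union of a small chain of conditions is a condition.

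Call $\theta(y)$ *compatible* with a condition if adding it to $\pi$ gives a condition. One of $\theta,\neg\theta$ is always compatible. Indeed, in a witness, either every node has an extension satisfying $\theta$, or all extensions of some node satisfy $\neg\theta$. In both cases we can choose nodes $e(\sigma)$, with $e(\sigma i)$ extending $e(\sigma)i$, on which $\theta$ has constant truth value. The map $e$ preserves chains and combs, so $(b_{e(\sigma)})$ is a witness.

**One stage.** Stage $\alpha$ is assigned two formulas $\psi(y,z)$ and $\chi(y_1,\dots,y_l)$. It extends the current condition in three steps.

*Step H.* If some $\psi(y,d)$ with $d\in\mathbb M$ is compatible, add one such formula to $\pi$.

*Step R.* Choose a witness and append its root $c_\alpha$ to $C$. Its right subtree witnesses the new triple.

*Step S.* Suppose first that some compatible $\theta(y)$ makes $\chi(\bar y)\wedge\bigwedge_i\theta(y_i)$ inconsistent. Add such a $\theta$ to $\pi$, and put $Y_\alpha=\varnothing$.

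Otherwise choose a witness $(b_\sigma)$. Let $\rho(y)$ consist of $\pi(y)$ and the formulas
$$\exists x\Big(\delta(x)\wedge\varphi(x,y)\wedge\bigwedge_{\sigma\in X}\varphi(x,b_{1\sigma})\Big)\qquad(\delta\in\mathcal D,\ X\text{ a comb}).$$
Every $b_{0\tau}$ realizes $\rho$. So the left subtree shows that every finite conjunction from $\rho$ is compatible. By the case assumption and compactness, there are $e_1,\dots,e_l\models\rho$ satisfying $\chi$. Put $Y_\alpha=\{e_1,\dots,e_l\}$ and replace $\mathcal D$ by
$$\mathcal D\cup\{\delta(x)\wedge\varphi(x,e_i):\delta\in\mathcal D,\ 1\le i\le l\}.$$
By the definition of $\rho$, the right subtree witnesses the new triple.

**The construction.** Start with the initial condition and a model $M_0$ of size $|T|$. In round $n<\omega$, perform $|T|$ stages, running through all pairs $(\psi,\chi)$ over $M_n$ and taking unions at limits. Then choose $M_{n+1}\succeq M_n$ of size $|T|$ containing all parameters used so far.

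Let $M=\bigcup_nM_n$ and let $(C,\mathcal D,r)$ be the final condition. A formula compatible with it was compatible at every stage. We obtain four properties.

- **(P1)** If $\psi(y,z)\in L(M)$ and some $\psi(y,d)$ is compatible with the final condition, then $\psi(y,d')\in r$ for some $d'\in M$. In particular, $r$ is a complete type over $M$.
- **(P2)** Each formula of $r$ holds of $c_\alpha$ and of every element of $Y_\alpha$, for all large $\alpha$.
- **(P3)** The family $(\varphi(x,c_\alpha))_\alpha$ is $k$-inconsistent. If $e_i\in Y_{\alpha_i}$ for distinct $\alpha_1,\dots,\alpha_n$, then $\bigwedge_i\varphi(x,e_i)$ is consistent.
- **(P4)** If $\chi(y_1,\dots,y_l)\in L(M)$ is satisfied by realizations of $r$, then it is satisfied by elements of $Y_\alpha$ for cofinally many $\alpha$.

In (P3), the conjunction is equivalent to a member of $\mathcal D$. In (P4), the first alternative of Step S cannot occur for $\chi$, since its $\theta$ would belong to $r$.

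**The coheirs.** For a family $(Z_\alpha)$ of sets of $y$-tuples from $M$, let $\lim Z_\alpha$ be the closed set of global types that are finitely satisfiable in $\bigcup_{\beta\ge\alpha}Z_\beta$ for every $\alpha$. A formula satisfied by the first $n$ terms of a Morley sequence of such a type is also satisfied by elements of $Z_{\alpha_1},\dots,Z_{\alpha_n}$ for some distinct indices. To see this, replace the last term by finite satisfiability, then the preceding term using a larger index, and so on.

Choose $q\in\lim\{c_\alpha\}$ and put $K=\lim Y_\alpha$. By (P2), $q$ and all members of $K$ are coheirs extending $r$. By (P3), $\varphi$ $k$-divides along $q$ and divides along no member of $K$. It remains to find a reliable coheir in $K$ that is an heir.

**Reliability.** Use Section 2 with $A=M$. Let $F$ be the set of coheirs $\mathbf p\in\Omega$ such that $\mathbf p_b\in K$ for every $b\models r$ in $N$. This set is closed and invariant. We show that it is nonempty.

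Consider $\operatorname{tp}(N/M)$ together with all $\theta(x_b)$, where $b\models r$ is in $N$ and $\theta\in L(\mathbb M)$ holds throughout $Y_\alpha$ for all large $\alpha$. A finite part consists of one formula $\eta\in\operatorname{tp}(N/M)$ and formulas $\theta_i(x_{b_i})$ for $1\le i\le l$. With $\bar x$ listing the variables involved, apply (P4) to
$$\chi(\bar y):=\exists\bar x\Big(\eta(\bar x)\wedge\bigwedge_i y_i=x_{b_i}\Big).$$
Take a solution in $Y_\alpha$ with $\alpha$ large, and then a witness $\bar x$ in $M$. This shows that our partial type is finitely satisfiable in $M$. Any coheir extending it lies in $F$.

Choose a minimal flow $\Xi\subseteq F$ and $b\models r$. Then $\Xi_b\subseteq K$, and $\Xi_b$ consists of reliable coheirs by Lemma 2.1.

**The heir property.** Let $\Psi$ be the set of $\psi(y,z)\in L(M)$ with no instance in $r$. Being a witness for the final condition is a partial type over $M$, so $N$ contains a witness $(b_\sigma)$.

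Fix $\mathbf p\in\Xi$, $\psi\in\Psi$ and $d\in\mathbb M$. If every $\mathbf p_{b_\sigma}$ contained $\psi(y,d)$, a realization of $\mathbf p|Md$ would give a witness all of whose entries satisfy $\psi(y,d)$. This contradicts (P1). Hence some member of $\Xi_b$ contains $\neg\psi(y,d)$.

Since $r$ is complete, $\Psi$ is closed under disjunctions $\psi_1(y,z_1)\vee\psi_2(y,z_2)$. By compactness of $\Xi_b$, some $p\in\Xi_b$ contains $\neg\psi(y,d)$ for all $\psi\in\Psi$ and all $d$. This says exactly that $p$ is an heir of $r$. Thus (3) fails. ∎

### 3.3. Two corollaries

The first removes the restriction to extendibly invariant types from [H1, Cor. 2.16].

**Corollary 3.1.** *In an NCTP theory, Kim-forking equals Kim-dividing over every invariance base.*

*Proof.* Suppose $\varphi(x,b)\vdash\bigvee_{j\le n}\psi_j(x,c_j)$, where each disjunct Kim-divides. Take a Morley sequence $(b^i\bar c^i)_i$ of a member of $\Xi_{b\bar c}$. A realization of all $\varphi(x,b^i)$ would satisfy infinitely many $\psi_j(x,c^i_j)$ for one $j$. This contradicts Theorem A. ∎

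The second was proved for measurable $\kappa$ in [H1, Cor. 3.5]. It answers Question 3.6 there; compare [KRS] for NSOP$_1$.

**Corollary 3.2.** *Let $\kappa>|T|$ be regular. Then $T$ has CTP if and only if there are a model $M$ of size $\kappa$, a set $\Gamma(x)$ of formulas over $M$ that is $k$-inconsistent for some $k$, and a club of $N\prec M$ of size less than $\kappa$, with the following property. For each $N$ in the club, some $\varphi(x,c)\in\Gamma$ with $c\notin N$ fails to divide along some $N$-bi-invariant extension of $\operatorname{tp}(c/N)$.*

*Proof.* The forward direction is [H1, Prop. 3.1(2)], which holds for every such $\kappa$. Conversely, expand $M$ by the predicates $Q_\varphi=\{c:\varphi(x,c)\in\Gamma\}$ for $\varphi\in L$. Some $N$ in the club is elementary in this expansion. Take the corresponding $\varphi(x,c)$.

By elementarity, $\operatorname{tp}(c/N)$ has a global extension $q$ that is finitely satisfiable in $Q_\varphi(N)$. Since $c\notin N$, the terms of a Morley sequence of $q$ are distinct. Hence $\varphi$ $k$-divides along $q$, and Theorem A gives CTP. ∎

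## 4. Preliminaries for the examples

From now on a *tree* is a meet-semilattice $(V,\wedge,0)$ with least element $0$ in which the predecessors of each node form a chain. We write $\&$ for logical conjunction, and $X^\downarrow$ for the downward closure of $X$. In a tree,
$$a\wedge s<a\wedge t\quad\Longrightarrow\quad a\wedge s=s\wedge t.\tag{2}$$
So if $X$ is a subtree, at most one of the nodes $a\wedge t$ with $t\in X$ lies outside $X$, and such a node is the largest of them.

Finite trees $X,Y$ with common subtree $Z$ have a *free amalgam*, in which $X\cap Y=Z$ and $s\wedge t\in Z^\downarrow$ for all $s\in X$, $t\in Y$. To construct it, interleave the nodes that $X$ and $Y$ insert into the edges of $Z$, and attach their remaining branches disjointly. Let $T_0$ be the theory of the Fraïssé limit of finite trees. It is NIP ([P]; see [S, §2.3.1]).

Each example is the theory of the Fraïssé limit of the finite models of a uniformly locally finite universal theory in a finite language. It is therefore $\aleph_0$-categorical and eliminates quantifiers. Any small model of the universal theory that extends a substructure of $\mathbb M$ embeds into $\mathbb M$ over that substructure. We regard the sorts as unary predicates in a one-sorted structure, with functions equal to $0$ off their domains. In both examples the tree reduct is a model of $T_0$.

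**Common setup.** Let $p,q$ be $M$-invariant types with the same restriction to a model $M$. Suppose $\varphi$ does not divide along $p$. By Ramsey's theorem and compactness, choose a Morley sequence $(b_i)$ of $p$ and a tuple $a$ such that $\varphi(a,b_0)$ holds and $(b_i)$ is $Ma$-indiscernible. Let $(b_i')$ be a Morley sequence of $q$. Using $\langle\cdot\rangle$ for generated substructures, put
$$B_i=\langle Mb_i\rangle,\quad B=B_0,\quad D=\langle Ba\rangle,\quad B_i'=\langle Mb_i'\rangle,\quad B'=\Big\langle\bigcup_iB_i'\Big\rangle.$$
For $t\in B$, let $t_i$ be its copy in $B_i$. Let $h_i:B\to B_i'$ be the natural isomorphism over $M$.

Invariance gives $B_i\cap B_l=B_i'\cap B_l'=M$ for $i\ne l$. Consequently,
$$(b_i)\text{ is }M\bar e\text{-indiscernible}\quad\Longrightarrow\quad\langle M\bar e\rangle\cap B=M.\tag{3}$$
To show that $\varphi$ does not divide along $q$, it suffices to find a model $D'\supseteq B'$ of the universal theory and embeddings $d_i:D\to D'$ that extend $h_i$ and agree on $a$.

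## 5. Proof of Theorem B

Consider structures consisting of a tree $V$, sets $P$ and $C$, and an arbitrary function $f:P\times V\to C$. Finite ones amalgamate: amalgamate the trees freely and the sets disjointly, then fill in $f$ arbitrarily. Let $T_1$ be the theory of the Fraïssé limit.

### 5.1. $T_1$ has $2$-CTP

Put
$$\gamma(x,u;t,z):\qquad t\not\le u\ \ \&\ \ f(x,u\wedge t)=z.$$
Take a meet-preserving copy $(t_\sigma)$ of $2^{<\omega}$ strictly above $0$, and distinct $z_\sigma\in C$. If $t<t'$ and $t\not\le u$, then $u\wedge t=u\wedge t'$. So the instances of $\gamma$ at comparable nodes are inconsistent.

Enumerate a nonempty comb from left to right as $\tau_1,\dots,\tau_n$. The nodes $t_{\tau_i}\wedge t_{\tau_n}$ for $i<n$ are distinct. Choose $u<t_{\tau_n}$ strictly above all of them. Then no $t_{\tau_i}$ is below $u$, and the $n$ nodes $u\wedge t_{\tau_i}$ are distinct. Some $x\in P$ therefore gives $f$ the required values at these nodes.

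### 5.2. No formula in one free variable has CTP

By Theorem A, it suffices to work in the common setup with $a$ a single element and $p$ an heir-coheir, and to show that $\varphi$ does not divide along $q$. Put $E=D\setminus B$. We claim:

- **(α)** If $x\in P$ and $v\in V$ both lie in $M\cup E$, then $f(x,v)\in M\cup E$.
- **(β)** There is a map $j:V(E)\to V(\mathbb M)\setminus B'$ such that each $h_i\cup j$ embeds the tree $V(D)$.

By (2), the elements of $E$ outside the sort $C$ are among $a$ and at most one further node $e$. If $e$ exists, then $a\in V$ and $e=a\wedge t$ is the largest meet of $a$ with a node $t$ of $B$.

*Case 1: there is no further node, or $a\wedge t_0=a\wedge t_1$.* Let $\bar e$ be $a$ or $(a,e)$ respectively. Then $(b_i)$ is $M\bar e$-indiscernible, so (3) gives (α).

For (β), assume $V(E)\ne\varnothing$, so that $\bar e$ enumerates $V(E)$. We use three facts about models of an NIP theory [CK]:

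- a dividing formula divides along every heir-coheir extending the type of its parameter;
- forking equals dividing;
- global nonforking types are invariant.

In the tree reduct, $(V(B_i))_i$ is a Morley sequence of an heir-coheir over $V(M)$, and it is indiscernible over $V(M)\bar e$. So the $T_0$-type of $\bar e$ over $V(B)$ has a $V(M)$-invariant extension in $T_0$. Let $j(\bar e)$ realize this extension over $V(B')$. No coordinate lies in $B'$, since by invariance it would then lie in $M$.

*Case 2: the further node exists and $a\wedge t_0\ne a\wedge t_1$.* Put $e_i=a\wedge t_i$, and choose $\{i,l\}=\{0,1\}$ with $e_i<e_l$. By (2), $e_i=t_i\wedge t_l$. Since $p$ is both an heir and a coheir, $\operatorname{tp}(t_l/B_i)$ is finitely satisfiable in $M$. Hence $\operatorname{tp}(e_i/B_i)$ is finitely satisfiable in $\{t_i\wedge m:m\in V(M)\}$.

At most one element of this set lies outside $M$. That element belongs to $B_i$, so it is excluded by a formula of $\operatorname{tp}(e_i/B_i)$. Thus $\operatorname{tp}(e_i/B_i)$ is finitely satisfiable in $M$. By indiscernibility, so is $\operatorname{tp}(e/B)$.

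Here $P(E)=\varnothing$. Let $x\in P(M)$. If $f(x,e)\in B$, finite satisfiability gives $f(x,e)\in M$. The values $f(x,a)$ are handled by (3). This proves (α).

For (β), take a coheir extending $\operatorname{tp}(e/B)$ and let $j(e)$ realize it over $B'$. Then $j(e)\notin B'$. Choose $j(a)>j(e)$ on a new branch, so that $j(a)\wedge s=j(e)\wedge s$ for all $s\in V(B')$. Since $a\wedge s=e\wedge s$ for all $s\in V(B)$, this proves (β).

*Amalgamation.* Let the tree of $D'$ be generated by $V(B')$ and $j(V(E))$. Form its other sorts by adjoining disjoint copies of $P(E)$ and $C(E)$ to those of $B'$, and extend $j$ accordingly. The injections $d_i=h_i\cup j$ satisfy
$$d_i(D)\cap B'=B_i',\qquad d_i(D)\cap d_l(D)=M\cup j(E)\quad(i\ne l).$$
Transport $f$ from $D$ along each $d_i$. By the first equality, the results agree with $f$ on $B'$. By the second equality and (α), they agree with each other. Fill in the remaining values arbitrarily. Since $a\in M\cup E$ by (3), the embeddings $d_i$ agree on $a$, as required.

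By [AKL, Thm. 3.17], a theory with ATP has an ATP formula in one free variable. Such a formula has CTP. Therefore $T_1$ is NATP.

### 5.3. Kim-forking differs from Kim-dividing

Let $M$ be countable. By diagonalization, choose nodes $m_0<m_1<\cdots$ in $M$ with no upper bound in $M$. Choose distinct $c_n\in C(M)$. Let $q$ be the limit of the types $\operatorname{tp}(m_nc_n/\mathbb M)$ along a nonprincipal ultrafilter, and let $tz\models q|M$. Consider
$$f(x,u\wedge t)=z.\tag{4}$$
This formula implies $\gamma(x,u;t,z)\vee t\le u$. The first disjunct divides along $q$, because a Morley sequence of $q$ has $t_1<t_0$ and $z_1\ne z_0$.

Every formula of $\operatorname{tp}(t/M)$ has two incomparable solutions. To see this, amalgamate two copies of $\langle Zt\rangle$ freely over a finite $Z\subseteq M$ containing its parameters, and use $t\notin Z^\downarrow$. Two such solutions exist in $M$. Neither is above $t$, and they are not both below $t$. So some coheir extending $\operatorname{tp}(t/M)$ says "$y$ is incomparable with $t$". The formula $t\le u$ divides along it. Thus (4) Kim-forks.

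Now let $(t_iz_i)$ be any $M$-invariant Morley sequence in $\operatorname{tp}(tz/M)$. Put $v_i=t_i\wedge t_{i+1}$. These nodes lie above all $m_n$, hence outside $M$, and consecutive ones are comparable. If $v_0=v_1$, then $v_0=v_2$, and $t_2t_3\perp_Mt_0t_1$ forces $v_0\in M$. So $(v_i)$ is strictly monotone.

If it increases, (2) gives $t_n\wedge t_i=v_i$ for $i<n$. If it decreases, (2) gives $t_0\wedge t_{i+1}=v_i$. In either case, a suitable $u$ has distinct meets with arbitrarily many of the $t_i$. The corresponding instances of (4) are consistent. By indiscernibility, (4) does not Kim-divide. ∎

## 6. Proof of Theorem C

### 6.1. The theory

Let $U$ be the universal theory of a tree $V$, a set $P$, and a function $(x,s)\mapsto g_x(s)$ from $P\times V$ to $V$ satisfying
$$g_x(s\wedge t)=g_x(s)\wedge t.$$
This identity gives $g_x(s)\le s$ and $g_x(s)\wedge t=g_x(t)\wedge s$. It also gives
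$$g_y(g_x(s))=\min\{g_x(s),g_y(s)\},\qquad g_x(s)\wedge g_y(t)=\min\{g_x(s\wedge t),g_y(s\wedge t)\}.$$
So a subtree $V_0$ and a set $P_0$ generate exactly the nodes $V_0\cup\{g_x(s):x\in P_0,\ s\in V_0\}$. In particular, $U$ is uniformly locally finite, and all generated nodes lie in $V_0^\downarrow$.

**Lemma 6.1.** *Let $(X_j)$ be models of $U$, with operations $g^j$, whose trees are subtrees of one tree $W$. Suppose that whenever $j\ne l$, $x\in P(X_j)\cap P(X_l)$, $s\in V(X_j)$ and $t\in V(X_l)$, there is $z\in V(X_j)\cap V(X_l)$ with $s\wedge t\le z$ and $g_x^j(z)=g_x^l(z)$. Then some model of $U$ has every $X_j$ as a substructure.*

*Proof.* For such $x,s,t,z$ we have
$$g^j_x(s)\wedge t=g^j_x(s)\wedge z\wedge t=g^j_x(z)\wedge s\wedge t=g^l_x(t)\wedge s\wedge z\le g^l_x(t).$$
The inequality between the outer terms also holds when $j=l$, and it passes to substructures. By compactness, it suffices to treat finitely many finite structures satisfying it. For $w\in W$ define
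$$g_x(w)=\max\{g^j_x(s)\wedge w:\ x\in P(X_j),\ s\in V(X_j)\}.$$
This is the maximum of a finite chain. It satisfies the identity of $U$, and it extends each $g^l$ by the inequality. ∎

Applied to free amalgams of trees, the lemma shows that finite models of $U$ amalgamate. Let $T_2$ be the theory of their Fraïssé limit.

**$T_2$ has ATP.** Take a meet-preserving copy $(t_\sigma)$ of $2^{<\omega}$ strictly above $0$. Choose $s_\sigma<t_\sigma$ strictly above every $t_\rho$ with $\rho\subsetneq\sigma$. Consider the formulas $g_x(t_\sigma)=s_\sigma$. If $\sigma\subsetneq\tau$ and $g_x(t_\tau)=s_\tau$, then $g_x(t_\sigma)=t_\sigma\ne s_\sigma$. For a nonempty finite antichain $X$, the map $w\mapsto\max_{\sigma\in X}(s_\sigma\wedge w)$ satisfies the identity of $U$ and all the formulas indexed by $X$.

### 6.2. Nodes over a model

Fix a model $M$ and let $H=V(M)^\downarrow$, computed in $\mathbb M$. A node $t$ is *anchored at* $m\in V(M)$ if $t\wedge n\le m$ for all $n\in V(M)$. Equivalently, every element of $H$ below $t$ is below $m$.

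**Lemma 6.2.** *Let $u,s$ be nodes with $u\perp_M s$.*

*(i) If $s\le u$, then $s\in H$.*

*(ii) If $s$ is anchored at $m$, then $u\wedge s\le m$.*

*Proof.* For a finite substructure $Z\subseteq M$, free amalgamation gives $s',s''\equiv_Zs$ with $s'\wedge s''\in V(Z)^\downarrow$. By compactness there are $s',s''\equiv_Ms$ that are incomparable if $s\notin H$, and that satisfy $s'\wedge s''\le m$ if $s$ is anchored at $m$. By invariance, choose $u'$ with $u's'\equiv_Mu's''\equiv_Mus$.

In (i), both $s'$ and $s''$ are below $u'$, so they are comparable. In (ii), the smaller of $u'\wedge s'$ and $u'\wedge s''$ is below $s'\wedge s''$, hence below $m$. ∎

Let $s\in H\setminus M$, say $s<m\in M$. For $n\in V(M)$ and $x\in P(M)$ we have
$$s\wedge n=\min\{s,m\wedge n\},\qquad g_x(s)=\min\{s,g_x(m)\}.$$
So $\operatorname{tp}(s/M)$ is determined by $s<m$ and the position of $s$ in the chain of nodes of $M$ below $m$. Call its set of realizations a *cut*.

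The cuts partition $H\setminus M$. Each is a dense chain in which, by saturation, any small linear order embeds above or below any given small subset. If two nodes of $H$ are not in a common cut, their types over $M$ determine their order relation.

### 6.3. Kim's lemma

Work in the common setup, with $p$ strongly bi-invariant and $a$ any finite tuple. We show that $\varphi$ does not divide along $q$. Put $A=\langle Ma\rangle$. By (3), $A\cap B=M$.

**Step 1. Every $t\in V(B)$ is anchored.** Invariance gives $t_2\perp_Mt_0t_1$. Bi-invariance of $p^{\otimes2}$ gives $t_0\perp_Mt_1t_2$. In any tree, either $t_0\wedge t_1\le t_2$ or $t_1\wedge t_2\le t_0$. By Lemma 6.2(i) and indiscernibility, $t_0\wedge t_1\le m$ for some $m\in V(M)$.

If the chain $\{t\wedge n:n\in V(M)\}$ has a largest element, then $t$ is anchored. Otherwise (2) shows that this chain lies in $M$. It is then below both $t_0$ and $t_1$, hence below $m$, and again $t$ is anchored.

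**Step 2. For $s,t\in V(B)$, $u\in V(A)$ and $i\ne l$,**
$$h_i(s)\wedge h_l(t)\in H\qquad\text{and}\qquad u\wedge t\in H.\tag{5}$$
The first assertion follows from Step 1 and Lemma 6.2(ii). For the second, the smaller of $u\wedge t_0$ and $u\wedge t_1$ is below $t_0\wedge t_1\in H$. Now use indiscernibility over $A$.

**Step 3. In a cut $I$, each $u\in A\cap I$ is below all of $B\cap I$ or above all of it.** Otherwise $s<u<t$ for some $s,t\in B\cap I$. Indiscernibility gives $s_1<t_0$ and $s_0<t_1$. Since $s\equiv_Mt$ and $B_1\perp_MB_0$, the first inequality implies $s_1<s_0$. Since $B_0\perp_MB_1$, the second implies $s_0<s_1$. This is a contradiction.

**Step 4. The set $V(A)\cup V(B)$ is a subtree. There is $e:V(A)\to V(\mathbb M)$ such that each $e\cup h_i$ embeds this subtree and**
$$e(u)\wedge h_i(t)\in H\qquad(u\in V(A),\ t\in V(B)).\tag{6}$$

First define $e$ on $A\cap H$. Let it fix $V(M)$. In each cut $I$, embed the order $A\cap I$ into $I$. Send the elements below all of $B\cap I$ below all of $B'\cap I$, and send the others above all of $B'\cap I$. By Step 3, each $e\cup h_i$ is an order embedding of $(A\cup B)\cap H$.

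It also preserves meets there. Indeed, if $s\le m$ and $t\le n$ with $m,n\in M$, then
$$s\wedge t=\min\big\{\min\{s,m\wedge n\},\ \min\{t,m\wedge n\}\big\}.$$

Next extend $e$ to a tree embedding of $V(A)$ such that $e(u)\wedge h_i(t)\le m$ whenever $t\in V(B)$ is anchored at $m$. By compactness, it suffices to treat a finite subtree $X\subseteq V(A)$ and finitely many nodes $h_i(t)$. Let $Y$ be a finite subtree of $\mathbb M$ containing these nodes and $e(X\cap H)$. Amalgamate $X$ and $Y$ freely over $X\cap H\cong e(X\cap H)$, and embed the result over $Y$. All the meets in question then lie in $H$, so they lie below the required anchors. This gives (6).

If $t$ is anchored at $m$, then (5) gives $u\wedge t=(u\wedge m)\wedge(t\wedge m)$. By (6), the same equation holds for $e(u)$ and $h_i(t)$. Hence $V(A)\cup V(B)$ is a subtree and $e\cup h_i$ preserves its meets. Finally, $e(u)=h_i(t)$ forces $u,t\le m$, and we already know injectivity on $H$.

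**Step 5. Amalgamation.** Extend $e\cup h_i$ to a tree embedding $d_i:V(D)\to V(\mathbb M)$. On $P(D)=P(A)\cup P(B)$, let $d_i$ be $h_i$ on $P(B)$ and one fixed injection of $P(A)\setminus M$ into a set of new elements. Let $D_i$ be the image of $D$, with the transported structure. We apply Lemma 6.1 to $B'$ and the $D_i$.

Every node of $D_i$ lies below a node of $e(V(A))$ or of $B_i'$. Every node of $B'$ lies below a node of some $B_l'$. Therefore (5) and (6) give the following.

- A meet of a node of $D_i$ with a node of $B'$ lies below a node of $B_i'$. The structures $D_i$ and $B'$ agree on $B_i'$, which contains $P(D_i)\cap P(B')$.
- For $i\ne l$, a meet of a node of $D_i$ with a node of $D_l$ lies below a node of $d_i(A)=d_l(A)$. The two structures agree on this substructure, which contains $P(D_i)\cap P(D_l)$.

So Lemma 6.1 gives a model $D'\supseteq B'$ of $U$ containing every $D_i$. The embeddings $d_i$ extend $h_i$ and agree on $a$. Hence $\varphi$ does not divide along $q$. ∎

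## 7. An NCTP theory with BTP

A sequence of nonempty nodes of $\omega^{<\omega}$ is *left-leaning* if the term following $\eta i$ properly extends $\eta j$ for some $j\le i$. It is *right-veering* if the term following $\eta i$ extends or equals $\eta j$ for some $j>i$. A formula has *$k$-BTP* if some tree of its instances is consistent on left-leaning sequences and $k$-inconsistent on right-veering ones [KR].

Let $\mathrm{DLO}_p$ be the generic theory of a parametrized family of linear orders $<_c$. It satisfies the New Kim's Lemma [KR], so it is NCTP by [H1, Cor. 1.9].

**Proposition 7.1.** *$\mathrm{DLO}_p$ has $2$-BTP.*

*Proof.* Choose distinct parameters $c$ and $c_\eta$ for $\eta\in\omega^{<\omega}$. In the order $<_c$, choose nonempty open intervals $O_\eta$ with $O_{\eta0}<O_{\eta1}<\cdots$ inside $O_\eta$. Let $I_{\eta i}$ be the convex hull of $O_{\eta0}\cup\dots\cup O_{\eta i}$. In the order $<_{c_\eta}$, choose pairwise disjoint nonempty open intervals $J_{\eta i}$ for $i<\omega$. The sets $I_\nu\cap J_\nu$ are uniformly definable.

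Along a left-leaning sequence, the intervals $I_\nu$ decrease and the intervals $J_\nu$ belong to distinct orders. By genericity, finitely many nonempty open intervals in distinct orders have a common point. This gives consistency.

In a right-veering sequence, every term after $\eta i$ equals or properly extends some $\eta j$ with $j>i$. In the first case the two $J$-intervals are disjoint. In the second, the later $I$-interval lies in $O_{\eta j}$, which is disjoint from $I_{\eta i}$. This gives $2$-inconsistency. ∎

## References

- [AK] J. Ahn and J. Kim, *SOP$_1$, SOP$_2$, and antichain tree property*, arXiv:2003.10030.
- [AKL] J. Ahn, J. Kim and J. Lee, *On the antichain tree property*, J. Math. Log. 23 (2023); arXiv:2106.03779.
- [CK] A. Chernikov and I. Kaplan, *Forking and dividing in NTP$_2$ theories*, J. Symb. Log. 77 (2012).
- [H1] J. E. Hanson, *Bi-invariant types, reliably invariant types, and the comb tree property*, arXiv:2306.08239.
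- [H2] J. E. Hanson, *A combinatorial characterization of Kim's lemma for pairs of bi-invariant types*, arXiv:2507.21366.
- [K] J. Kim, *$n$-variable theorems for dividing lines characterized by positive consistency-inconsistency configurations, and their applications to preservation problems*, arXiv:2609.36394.
- [KL] J. Kim and H. Lee, *Some remarks on Kim-dividing in NATP theories*, arXiv:2211.04213.
- [KR] A. Kruckman and N. Ramsey, *A New Kim's Lemma*, arXiv:2309.02718.
- [KRS] I. Kaplan, N. Ramsey and S. Shelah, *Local character of Kim-independence*, Proc. Amer. Math. Soc. 147 (2019).
- [M] S. Mutchnik, *On NSOP$_2$ theories*, arXiv:2206.08512.
- [P] M. Parigot, *Théories d'arbres*, J. Symb. Log. 47 (1982).
- [S] P. Simon, *A Guide to NIP Theories*, Cambridge University Press, 2015.
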